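\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ptwo}{\mathcal P_2}
\newcommand{\Cyc}{\mathsf C}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title{\bfseries Displacement Convexity and\\ Wasserstein Proximal Maps\\[8pt]
\large\mdseries A Criterion for General Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

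\begin{document}
\maketitle

\begin{abstract}
We prove that the Wasserstein proximal maps of a lower semicontinuous
energy on $\Ptwo(\R^d)$ are nonexpansive if and only if the energy is
displacement convex. The only further assumption is that its domain
contains enough densities. It suffices that all densities below some
positive bound have finite energy, or that the smooth compactly
supported densities form a core. This extends the pressure criterion of
Han and Zhu from internal energies to energies of arbitrary form. The
main step is that, for these energies, displacement convexity already
implies convexity along generalized geodesics.

\smallskip
Necessity holds for every domain, and a sequence of steps tending to
zero detects it. Sufficiency does not hold for every domain. In each
dimension $d\ge2$ there is a displacement convex energy whose proximal
map is single-valued at every step size and Lipschitz at none. For an
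arbitrary domain, we characterize convexity along generalized geodesics
by nonexpansiveness after the addition of a maximal correlation.

\medskip\noindent\textit{Keywords.} Optimal transport, Wasserstein
proximal maps, displacement convexity, generalized geodesics.

\smallskip\noindent\textit{2020 Mathematics Subject Classification.}
Primary 49Q22. Secondary 47H09, 49J52.
\end{abstract}

\section{Introduction}
Which energies have a nonexpansive proximal map in the Wasserstein
space? Throughout the paper an energy is a proper functional
$\cE:\Ptwo(\R^d)\to(-\infty,+\infty]$ that is lower semicontinuous for
$W_2$. Given an input $\mu$ and a step $\tau>0$, the proximal problem
of Jordan, Kinderlehrer and Otto~\cite{JKO} is to minimize
\[
 \rho\longmapsto\cE(\rho)+\frac1{2\tau}W_2^2(\rho,\mu).
\]
We write $J_\tau\mu$ for the minimizer when it exists and is unique. On
a Hilbert space the corresponding maps are all nonexpansive exactly when
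the energy is convex. On $\Ptwo(\R^d)$ there are two standard notions of
convexity, and the known results involve both.

To state them, we represent measures by square-integrable random
vectors. We write $\|\cdot\|$ and $\inner\cdot\cdot$ for the $L^2$ norm
and inner product, and $\cE(X)$ for the energy of the law of $X$. A pair
$(X,Y)$ is \emph{optimal} if $\|X-Y\|$ is the distance between the two
laws. Put $X_t=(1-t)X_0+tX_1$ and consider the inequality
\begin{equation}\label{eq:convex}
 \cE(X_t)\le(1-t)\cE(X_0)+t\cE(X_1)-\frac\lambda2t(1-t)\|X_1-X_0\|^2
 \qquad(0\le t\le1).
\end{equation}
The energy is \emph{$\lambda$-displacement convex}~\cite{McCann} if any
two measures of finite energy are the laws of an optimal pair
$(X_0,X_1)$ satisfying \eqref{eq:convex}. It is \emph{$\lambda$-convex
along generalized geodesics} if, for any two such measures and any base
$\eta\in\Ptwo(\R^d)$, one can satisfy \eqref{eq:convex} with $X_0$ and
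$X_1$ both optimally coupled to a vector $Y$ of law $\eta$. This is the
notion of Ambrosio, Gigli and Savar\'e~\cite[Section~9.2]{AGS}, with
bases allowed outside the domain. We omit $\lambda$ when it is zero.

Whether convexity makes $J_\tau$ nonexpansive was a long-standing
question, see \cite[Remark~4.0.5]{AGS} and \cite{CarlenCraig}. For a
class of strictly convex internal energies in $d\ge2$, Han and
Zhu~\cite[Theorem~1.4]{HanZhu} proved that all steps are nonexpansive
precisely under McCann's pressure condition, that is, precisely when the
energy is displacement convex. They obtained similar criteria for smooth
spatially dependent integrands and for two families of constraints
\cite[Theorems~7.8 and~1.6]{HanZhu}. Cherf, Coudreuse, Farinelli,
Di~Marino, Naldi and Santambrogio~\cite[Corollary~3.10]{CCFDNS} then
proved nonexpansiveness for every energy that is convex along
generalized geodesics. This sufficient condition is stronger than
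displacement convexity. It leaves open the question, formulated in
\cite[Introduction]{DFN}, whether the proximal map of a displacement
convex energy is nonexpansive whenever it is single-valued.

\subsection{The convexity criterion for proximal contraction}
We show that the criterion of Han and Zhu does not depend on the form of
the energy. Call a set of measures of finite energy a \emph{core} if
every measure of finite energy is a limit of its members, both in $W_2$
and in energy. We use any one of the following conditions on the domain.
\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=2.4em]
\item For some $M>0$, every measure in $\Ptwo(\R^d)$ with density at
most $M$ has finite energy.
\item For some open set $\Omega\subseteq\R^d$, the probability densities
in $C_c^\infty(\Omega)$ form a core.
\item For some open convex $\Omega$ and some convex
$g:\Omega\to[0,\infty)$, the probability densities $r$ with compact
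support in $\Omega$ and $r\le(g+\varepsilon)^{-d}$ for some
$\varepsilon>0$ form a core.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $\lambda\in\R$, and let $\cE$ be an energy satisfying
\textup{(A)}, \textup{(B)} or \textup{(C)}. The following are
equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item $\cE$ is $\lambda$-displacement convex.
\item $\cE$ is $\lambda$-convex along generalized geodesics.
\item For every $\tau>0$ with $1+\lambda\tau>0$, every input has a
unique minimizer, and
\[
 W_2(J_\tau\mu,J_\tau\nu)\le\frac1{1+\lambda\tau}\,W_2(\mu,\nu)
 \qquad(\mu,\nu\in\Ptwo(\R^d)).
\]
\item Minimizers exist for all inputs and all sufficiently small steps,
and the conclusion of \textup{(iii)} holds along some sequence
$\tau_j\downarrow0$.
\end{enumerate}
\end{theorem}

The implication (ii)$\Rightarrow$(iii) is the theorem of
\cite{CCFDNS}. The new implications are (i)$\Rightarrow$(ii) and
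(iv)$\Rightarrow$(i). The energy may be nonlocal, and it need not be
differentiable, continuous or convex under mixtures. The internal
energies of Han and Zhu satisfy (B) by \cite[Lemma~C.2]{HanZhu}, so the
equivalence between their pressure condition and nonexpansiveness is a
special case. Condition~(C) allows a convex container together with a
variable density bound. For an energy defined on the probability
measures on a convex body, it is enough that bounded densities have
finite energy (Remark~\ref{rem:bounded}).

The closest earlier results to (i)$\Rightarrow$(ii) concern energies
that are finite on discrete measures. Parker~\cite[Theorem~1.1]{Parker}
showed that a differentiable displacement convex functional is convex
along the interpolation of every coupling. In $d\ge2$, Cavagnari,
Savar\'e and Sodini~\cite[Section~9]{CSS} obtained the same conclusion
for continuous functionals, and for functionals with a core of discrete
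measures. Both arguments use that finitely many particles in uniform
motion follow a geodesic for a short time. Their conclusion is false for
the entropy and for other internal energies~\cite[Section~2]{DFN}, so
their hypotheses exclude the energies that produce diffusion.

We keep their idea of a curve that is locally a geodesic, but we
discretize only the base. If $Y$ is discrete, the events $\{Y=y\}$ cut
the two endpoint measures into cells. Transport each cell optimally onto
the corresponding one. The resulting curve $X_t$ need not be a geodesic
even for a short time, because adjacent cells slide along each other.
Passing to $X_t+cY$ opens a gap between any two cells, and the new curve
is locally a geodesic for every $c>0$. Moreover, the opening of the gaps
at each endpoint is itself a geodesic. Displacement convexity therefore
bounds the energy it costs by $O(c)$, and no continuity is needed.

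\subsection{Energies with an arbitrary domain}
One would like to remove the condition on the domain altogether. This is
possible in one direction and impossible in the other.

\begin{theorem}\label{thm:domain}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
\item Every energy satisfying condition \textup{(iv)} of
Theorem~\ref{thm:main} is $\lambda$-displacement convex.
\item For each $d\ge2$ there is a displacement convex energy, strictly
convex under mixtures on its domain, such that for every $\tau>0$ the
map $J_\tau$ is defined on all of $\Ptwo(\R^d)$ and is not Lipschitz.
\end{enumerate}
\end{theorem}

The question in \cite{DFN} thus has a negative answer in general and a
positive answer under (A), (B) or (C). Han and
Zhu~\cite[Example~7.1]{HanZhu} gave a displacement convex energy with an
expansive step, but in their example some input has two minimizers. For
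part~(a) we prove a Wasserstein version of the fact that a lower
semicontinuous function with monotone subdifferential is
convex~\cite{Poliquin,CJT}.

Convexity along generalized geodesics also has a characterization that
is valid for every domain. It uses the maximal correlation
\[
 \cT(\rho,\nu)=\max_{X\sim\rho,\ Y\sim\nu}\inner XY
 =\tfrac12\bigl(M_2(\rho)+M_2(\nu)-W_2^2(\rho,\nu)\bigr),
 \qquad M_2(\rho)=\int|x|^2\dd\rho .
\]

\begin{theorem}\label{thm:stable}
An energy $\cE$ is convex along generalized geodesics if and only if,
for every $\nu\in\Ptwo(\R^d)$ and $\tau>0$, the proximal map of
$\cE+\cT(\cdot,\nu)$ at step $\tau$ is everywhere defined,
single-valued and nonexpansive.
\end{theorem}

Two questions remain open. We do not know whether $\nu=\delta_0$ alone
suffices in Theorem~\ref{thm:stable}, that is, whether (iii) implies
(ii) for every domain. Nor do we know whether density of the domain in
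$\Ptwo(\R^d)$ can replace (A)--(C).

\subsection*{Reading guide}
Section~\ref{sec:base} proves (i)$\Rightarrow$(ii). It is the only place
where (A)--(C) are used. Section~\ref{sec:prox} proves
Theorem~\ref{thm:domain}(a) and completes the proof of
Theorem~\ref{thm:main}. Section~\ref{sec:domain} contains the
counterexample and the proof of Theorem~\ref{thm:stable}.

\section{Generalized geodesics with a discrete base}\label{sec:base}
We first reduce everything to $\lambda=0$. The functional
$\frac\lambda2M_2$ satisfies \eqref{eq:convex} with equality for every
pair. When $1+\lambda\tau>0$, the difference
\[
 \frac\lambda2|x|^2+\frac{|x-y|^2}{2\tau}
 -\frac{1+\lambda\tau}{2\tau}\Bigl|x-\frac y{1+\lambda\tau}\Bigr|^2
\]
depends only on $y$. Hence the proximal problem for $\cE$ at step $\tau$
is the one for $\cE-\frac\lambda2M_2$ at step $\tau/(1+\lambda\tau)$,
with the input dilated by $(1+\lambda\tau)^{-1}$. Conditions (A)--(C)
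are unchanged by this subtraction. From now on $\lambda=0$.

Say that $(\eta,\rho_0,\rho_1)$ is \emph{good} if $\rho_0,\rho_1$ have
finite energy and there is a triple $(Y,X_0,X_1)$ with these laws such
that $(Y,X_0)$ and $(Y,X_1)$ are optimal and \eqref{eq:convex} holds.
Translations and positive dilations of $\eta$ preserve this property.

\begin{lemma}\label{lem:closure}
Let good triples $(\eta^n,\rho_0^n,\rho_1^n)$ converge in $W_2$ to
$(\eta,\rho_0,\rho_1)$, and suppose
$\limsup_n\cE(\rho_j^n)\le\cE(\rho_j)<\infty$ for $j=0,1$. Then the
limit is good.
\end{lemma}

\begin{proof}
The joint laws are tight, and their second moments are determined by the
marginals. A subsequence therefore converges in $W_2$. Optimality passes
to the limit, and so does \eqref{eq:convex} by lower semicontinuity.
\end{proof}

\subsection{Optimality after separation of the cells}
Call a triple $(Y,X_0,X_1)$ \emph{admissible} if it has the following
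properties.
\begin{itemize}[leftmargin=2em]
\item The laws of $X_0,X_1$ are absolutely continuous, and $(Y,X_0)$
and $(Y,X_1)$ are optimal.
\item The law of $Y$ is purely atomic, and $(X_0,X_1)$ is optimal
conditionally on $\{Y=y\}$ for every atom $y$.
\item There is a constant $K$ such that
\begin{equation}\label{eq:growth}
 |X_j|\le K(1+|Y|)\ \text{ a.s.},\qquad
 1+|y|+|y'|\le K|y-y'|\ \text{ for distinct atoms }y,y'.
\end{equation}
\end{itemize}
Condition \eqref{eq:growth} is automatic when $Y$ takes finitely many
values and the $X_j$ are bounded. Given optimal pairs $(Y,X_0)$ and
$(Y,X_1)$ with $Y$ discrete, we can always arrange the second property
by recoupling the conditional laws.

Displacement interpolation preserves absolute
continuity~\cite{McCann}. Applying this on each event $\{Y=y\}$ shows
that $aX_t+cY$ has a density whenever $a>0$. For $c>0$ the cells are
disjoint. Indeed, $(Y,X_t)$ has monotone support, so two of its points
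$(y,x)$ and $(y',x')$ satisfy
\begin{equation}\label{eq:disjoint}
 \bigl((ax+cy)-(ax'+cy')\bigr)\cdot(y-y')\ge c\,|y-y'|^2 .
\end{equation}
The next lemma measures how long the separated cells move optimally.

\begin{lemma}\label{lem:optimal}
Let $(Y,X_0,X_1)$ be admissible and put $L=4K^4$. For $a,a',c,c'\ge0$
and $s,t\in[0,1]$, the pair $(aX_s+cY,\ a'X_t+c'Y)$ is optimal whenever
\[
 cc'\ge L\,aa'\,|t-s| .
\]
\end{lemma}

\begin{proof}
Regard $Y,X_0,X_1$ as coordinates on the support of their joint law. For
a cycle $p_1,\dots,p_n,p_{n+1}=p_1$ in this support and linear
combinations $U,V$ of the coordinates, put
\[
 \Cyc(U,V)=\sum_{k=1}^nV(p_k)\cdot\bigl(U(p_k)-U(p_{k+1})\bigr).
\]
This form is bilinear, and
$\Cyc(U,U)=\frac12\sum_k|U(p_k)-U(p_{k+1})|^2$. A pair $(U,V)$ is
optimal exactly when $\Cyc(U,V)\ge0$ for every cycle
\cite[Theorem~6.1.4]{AGS}. Since optimality is symmetric, both
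$\Cyc(X_j,Y)$ and $\Cyc(Y,X_j)$ are nonnegative. We claim that
\begin{equation}\label{eq:cycle}
 \Cyc(X_0,X_1)\ge-L\,\Cyc(Y,Y).
\end{equation}
If $Y$ is constant on the cycle, this is conditional optimality.
Otherwise split the cycle into maximal runs $p_i,\dots,p_k$ on which $Y$
is constant. Let $y$ be its value on such a run and $y'=Y(p_{k+1})$.
Closing the run gives a cycle with nonnegative sum, again by conditional
optimality. The contribution of the run to $\Cyc(X_0,X_1)$ differs from
this sum by $X_1(p_k)\cdot(X_0(p_i)-X_0(p_{k+1}))$. By
\eqref{eq:growth}, the absolute value of this term is at most
\[
 K^2(1+|y|)(2+|y|+|y'|)\le2K^4|y-y'|^2 .
\]
Summing over the runs proves \eqref{eq:cycle}.

By symmetry we may assume $s\le t$. If $s<t$, then
$(1-s)X_t=(1-t)X_s+(t-s)X_1$, and therefore
\[
 \Cyc(X_s,X_t)\ge\frac{t-s}{1-s}\,\Cyc(X_s,X_1)\ge(t-s)\,\Cyc(X_0,X_1).
\]
The two ends of this inequality compare in the same way for $s=t$.
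Expanding the form and dropping the nonnegative mixed terms gives
\[
 \Cyc(aX_s+cY,\,a'X_t+c'Y)\ge\bigl(cc'-Laa'(t-s)\bigr)\Cyc(Y,Y)\ge0.
 \qedhere
\]
\end{proof}

\subsection{From local to global convexity}
Local convexity says nothing on an interval where the energy is
infinite. To obtain finiteness along $X_t+cY$ for small $c$, we work in
a planar family whose boundary is already controlled on three sides. We
use the Tietze--Nakajima theorem, which states that a closed, connected
and locally convex subset of a Euclidean space is
convex~\cite[Theorem~1]{BK}.

\begin{proposition}\label{prop:trapezoid}
Let $\cE$ be displacement convex and let $(Y,X_0,X_1)$ be admissible,
with $\cE(X_0)$ and $\cE(X_1)$ finite. Fix $a,c>0$ and $b\in\R^d$, and
put $Z_t=aX_t+cY+b$. Suppose that either
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.4em]
\item $\cE(Z_t)<\infty$ for all $t\in[0,1]$, or
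\item $c^2\ge La^2$, and $\cE(Z_0)$ and $\cE(Z_1)$ are finite.
\end{enumerate}
Then $\cE(X_t)\le(1-t)\cE(X_0)+t\cE(X_1)$ for all $t\in[0,1]$.
\end{proposition}

\begin{proof}
An optimal pair with absolutely continuous marginals induces the only
geodesic between them, so it satisfies \eqref{eq:convex}. In case (2)
the pair $(Z_0,Z_1)$ is optimal by Lemma~\ref{lem:optimal}. Hence (2)
implies (1), which we now assume.

Consider the trapezoid
\[
 Q=\{p\in\R^3:\ p_0,p_1\ge0,\ \ 0\le p_2\le1,\ \ p_0+p_1=1-p_2+ap_2\}
\]
and the affine family $Z(p)=p_0X_0+p_1X_1+p_2(cY+b)$. The bottom of $Q$
parametrizes $X_t$ and its top parametrizes $Z_t$. Each $Z(p)$ has a
density, and $f(p)=\cE(Z(p))$ is lower semicontinuous. On each lateral
side the ratio $p_1/(p_0+p_1)$ is constant, so any two of its points
give an optimal pair by Lemma~\ref{lem:optimal}. Thus $f$ is convex and
finite on both lateral sides.

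Fix $0<\theta<1$ and let $Q_\theta=Q\cap\{p_2\ge\theta\}$. The ratio
$p_1/(p_0+p_1)$ is uniformly continuous on $Q$. By
Lemma~\ref{lem:optimal}, $(Z(p),Z(p'))$ is therefore optimal whenever
$p,p'\in Q_\theta$ are sufficiently close. It follows that the epigraph
of $f$ over $Q_\theta$ is closed and locally convex.

On the top and on the lateral sides of $Q_\theta$, the function $f$ is
finite, locally convex and lower semicontinuous, hence continuous. Its
graph over these three sides lies in one connected component of the
epigraph. That component is closed and locally convex, so it is convex
by the Tietze--Nakajima theorem. In particular it contains the segment
joining the points of the graph over the two bottom corners of
$Q_\theta$. Using convexity on the lateral sides, we obtain
\[
 \cE\bigl((1-\theta)X_t+\theta Z_t\bigr)
 \le(1-t)\bigl[(1-\theta)\cE(X_0)+\theta\cE(Z_0)\bigr]
   +t\bigl[(1-\theta)\cE(X_1)+\theta\cE(Z_1)\bigr].
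\]
Let $\theta\downarrow0$ and use lower semicontinuity.
\end{proof}

\subsection{The three conditions on the domain}
Separating the cells of a smooth density creates jumps. Under (B) we
have no a priori information on the energy of such measures. We will
reach separated measures along geodesics between smooth densities, and
for this we need a smooth target whose transport map jumps exactly
across the faces of the cells.

\begin{lemma}\label{lem:smooth}
Let $(X,Y)$ be optimal, where $X$ has a density
$r\in C_c^\infty(\R^d)$ and $Y$ takes finitely many values. The pair can
be realized together with a bounded random vector $N$, whose conditional
laws given $Y$ have densities in $C_c^\infty(\R^d)$, so that
$(X,Y+\kappa N)$ is optimal for all sufficiently small $\kappa>0$.
\end{lemma}

\begin{proof}
Let $y_i$ be the atoms. Then $Y=\nabla\phi(X)$ with
$\phi(x)=\max_i(x\cdot y_i+a_i)$ for suitable constants $a_i$. Choose a
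closed cube $B$ containing the support of $r$, and put
\[
 P_i=\{x\in B:\phi(x)=x\cdot y_i+a_i\},\qquad
 \psi(y)=\max_{x\in B}\bigl(x\cdot y-\phi(x)\bigr).
\]
Each $P_i$ is a polytope with nonempty interior. The function $\psi$ is
finite, convex and piecewise affine, with $\partial\psi(y_i)=P_i$. Hence
$\psi(y_i+z)=\psi(y_i)+h_i(z)$ for small $z$, where $h_i$ is the support
function of $P_i$. Let $\chi$ be a smooth probability density supported
in the unit ball, and set $k_i=h_i*\chi$.

We first check that $\det\D^2k_i$ has compact support. For $|z|$ large,
all vertices of $P_i$ that realize $h_i$ somewhere in $B_2(z)$ lie in
one proper face. Otherwise we could find $|z_n|\to\infty$ with
$z_n/|z_n|\to u$ and a fixed set of such vertices contained in no proper
face. Each of them would maximize $x\cdot u$ on $P_i$, a contradiction.
Thus $\nabla k_i$ maps $B_1(z)$ into a hyperplane, and
$\det\D^2k_i(z)=0$.

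The range of $\nabla k_i$ is contained in $P_i$. It contains the
interior of $P_i$, since $k_i-h_i$ is bounded and so $k_i(z)-x\cdot z$
is coercive for interior $x$. The fibres of $\nabla k_i$ are convex, so
a fibre containing a regular point is a singleton. By the area formula,
$\nabla k_i$ pushes $\det\D^2k_i\dd z$ forward to Lebesgue measure on
$P_i$. Now let $(Y,N)$ have law
\[
 \sum_i\delta_{y_i}\otimes r(\nabla k_i(z))\det\D^2k_i(z)\dd z,
\]
and put $X=\nabla k_i(N)$ on $\{Y=y_i\}$. Then $(X,Y)$ has the given
law, and the conditional densities of $N$ are smooth with compact
support.

Let $\psi_\kappa$ be the convolution of $\psi$ with
$\kappa^{-d}\chi(\cdot/\kappa)$. For $z$ in a fixed ball and $\kappa$
small, $\psi_\kappa(y_i+\kappa z)=\psi(y_i)+\kappa k_i(z)$. Hence
$X=\nabla\psi_\kappa(Y+\kappa N)$. Since $\psi_\kappa$ is convex, the
pair is optimal.
\end{proof}

\begin{proof}[Proof of \textup{(i)$\Rightarrow$(ii)} in
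Theorem~\ref{thm:main}]
By Lemma~\ref{lem:closure}, it suffices to show that
$(\eta,\rho_0,\rho_1)$ is good when $\eta$ has finite support and
$\rho_0,\rho_1$ belong to a core.

\emph{Condition \textup{(A)}.}
Fix $\beta\in\Ptwo(\R^d)$ with density at most $M$. For $\rho$ of finite
energy, let $T$ be the optimal map from $\beta$ to $\rho$. The map
$x\mapsto sx+(1-s)T(x)$ multiplies distances by at least $s$. The image
of $\beta$ thus has density at most $Ms^{-d}$, and its energy is at most
$(1-s)\cE(\rho)+s\cE(\beta)$. Letting $s\downarrow0$ shows that the
bounded densities of finite energy form a core. Take $\rho_0,\rho_1$ in
this core.

Their supports may be unbounded. To obtain \eqref{eq:growth}, we add
light atoms to the base. Put
$m_k=(\rho_0+\rho_1)(\{|x|\ge2^k\})+8^{-k}$, so that
$\sum_k4^km_k<\infty$. For large $n$ define
\[
 \eta^n=\Bigl(1-2d\sum_{k\ge n}m_k\Bigr)\eta
   +\sum_{k\ge n}m_k\sum_{i=1}^d
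     \bigl(\delta_{2^ke_i}+\delta_{-2^ke_i}\bigr).
\]
Then $\eta^n\to\eta$ in $W_2$, and for each $n$ the atoms satisfy the
second part of \eqref{eq:growth}. Let $(y,x)$ lie in the support of an
optimal plan between $\eta^n$ and $\rho_j$. Choose $e\in\{\pm e_i\}$
with $x\cdot e\ge|x|/\sqrt d$, and the least $k\ge n$ with
$2^k\ge2\sqrt d\,|y|$. The atom $y'=2^ke$ has mass greater than
$\rho_j(\{|x|\ge2^k\})$, so the support contains a point $(y',x')$ with
$|x'|<2^k$. Monotonicity gives
\[
 \frac{2^k|x|}{2\sqrt d}\le x\cdot(y'-y)\le x'\cdot(y'-y)
 \le\tfrac32\,4^k .
\]
Thus $|x|\le3\sqrt d\,(2^n+4\sqrt d\,|y|)$. There is therefore an
admissible triple with laws $\eta^n,\rho_0,\rho_1$.

Choose $a$ so large that $aX_0$ and $aX_1$ have densities at most $M$,
and put $c=a\sqrt L$. By \eqref{eq:disjoint}, the law of $aX_j+cY$
consists of disjoint translates of parts of the law of $aX_j$. Its
density is at most $M$, so its energy is finite.
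Proposition~\ref{prop:trapezoid}(2) shows that $(\eta^n,\rho_0,\rho_1)$
is good, and Lemma~\ref{lem:closure} concludes.

\emph{Condition \textup{(B)}.}
Let $\rho_0,\rho_1$ have densities in $C_c^\infty(\Omega)$. After a
translation and a dilation, the atoms of $\eta$ lie in $\Omega$. Take
optimal pairs $(X_j,Y)$ and the vectors $N_j$ of
Lemma~\ref{lem:smooth}. Fix $\kappa$ so small that the lemma applies to
all values in $(0,\kappa]$, that $Y+\kappa N_j$ has compact support in
$\Omega$, and that $Y$ is the atom nearest to $Y+\kappa N_j$. The last
property makes $(Y,Y+\kappa N_j)$ optimal. For $0<\theta<1$ put
\[
 \hat X_j=(1-\theta)X_j+\theta(Y+\kappa N_j).
\]
Then $(Y,\hat X_j)$ is optimal. The law $\hat\rho_j$ of $\hat X_j$ lies
on the geodesic between two members of the core. Hence it has a density
and finite energy, and it converges to $\rho_j$ in $W_2$ and in energy
as $\theta\downarrow0$.

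Fix $\theta$ and recouple $\hat X_0,\hat X_1$ conditionally on $Y$ to
obtain an admissible triple, with constant $L$. This does not change the
law of either pair $(Y,\hat X_j)$. For $b\in\Omega$ and $c=a\sqrt L$,
\[
 a\hat X_j+cY+b=(1-\theta)\,[\,aX_j+b\,]
   +\theta\,[\,(a+c/\theta)Y+a\kappa N_j+b\,].
\]
The two brackets form an optimal pair by Lemma~\ref{lem:smooth}. For
small $a>0$ both have densities in $C_c^\infty(\Omega)$, so the left
side has finite energy. By Proposition~\ref{prop:trapezoid}(2), the
triple $(\eta,\hat\rho_0,\hat\rho_1)$ is good. Let $\theta\downarrow0$
in Lemma~\ref{lem:closure}.

\emph{Condition \textup{(C)}.}
Let $\rho_0,\rho_1$ have compact support in $\Omega$ and densities at
most $(g+\varepsilon)^{-d}$, and take an admissible triple. Write
$r_{t,y}$ for the density of $X_t$ on the event $\{Y=y\}$, without
normalizing its mass. The Jacobian equation and the concavity of
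$\det^{1/d}$ give McCann's inequality~\cite{McCann}. Almost surely on
this event,
\[
 r_{t,y}(X_t)^{-1/d}\ge(1-t)\,r_{0,y}(X_0)^{-1/d}+t\,r_{1,y}(X_1)^{-1/d}
 \ge g(X_t)+\varepsilon .
\]
All the $X_t$ take values in one compact subset of $\Omega$, near which
$g$ is uniformly continuous. For small $c>0$, independent of $t$, the
vector $X_t+cY$ thus has compact support in $\Omega$. By
\eqref{eq:disjoint} its density is at most $(g+\varepsilon/2)^{-d}$. It
belongs to the core, and Proposition~\ref{prop:trapezoid}(1) applies.
\end{proof}

\begin{remark}\label{rem:bounded}
Let $\Omega$ be bounded, open and convex. Suppose that $\cE$ is infinite
off $\mathcal P(\overline\Omega)$ and finite at every bounded density on
$\Omega$. If $\cE$ is displacement convex, the geodesic towards the
uniform measure on a ball $B\Subset\Omega$ verifies (C) with $g=0$, as
in the first step under (A). Since no other implication uses the
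domain, Theorem~\ref{thm:main} holds for all such energies.
\end{remark}

\begin{remark}
For an invertible matrix $A$, a pair $(Y,X)$ is optimal exactly when
$(A^{-\mathsf T}Y,AX)$ is. Convexity along generalized geodesics is
therefore invariant under linear changes of variables. Under (A), (B)
or (C), it follows that displacement convexity for one Euclidean norm on
$\R^d$ implies displacement convexity for all of them.
\end{remark}

\section{Proximal contraction and displacement convexity}\label{sec:prox}
\subsection{Sufficiency}
The following result and its proof are those of
\cite[Lemma~3.9, Theorem~3.7 and Corollary~3.10]{CCFDNS}. We recall the
short argument to keep the paper self-contained.

\begin{proposition}\label{prop:contraction}
If $\cE$ is convex along generalized geodesics, then for every $\tau>0$
each input has a unique minimizer and $J_\tau$ is nonexpansive.
\end{proposition}

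\begin{proof}
Put $F_\mu=\tau\cE+\frac12W_2^2(\cdot,\mu)$. Along the generalized
geodesics with base $\mu$ given by the hypothesis, $F_\mu$ satisfies
\eqref{eq:convex} with $\lambda=1$. Fix the law of $X_0$ in the domain,
and $\delta>0$ such that $F_\mu\ge F_\mu(X_0)-1$ within distance
$\delta$ of it. With $\ell=\|X_1-X_0\|$, the choice
$t=\delta/(2\delta+\ell)$ gives
$F_\mu(X_1)\ge F_\mu(X_0)-2-\ell/\delta+\ell^2/4$. So $F_\mu$ is bounded
below. The choice $t=1/2$ shows that minimizing sequences are Cauchy,
which gives a unique minimizer. Finally let $t\downarrow0$ at this
minimizer. For each $\sigma$ of finite energy we obtain
$X\sim J_\tau\mu$ and $X'\sim\sigma$, both optimally coupled to
$Y\sim\mu$, with
\begin{equation}\label{eq:evi}
 \tfrac12\|X-X'\|^2\le F_\mu(\sigma)-\min F_\mu .
\end{equation}

Let $(Y_0,Y_1)$ be optimal and let $\mu_t$ be the law of $Y_t$. Put
$\sigma=J_\tau\mu_0$ and $G(t)=F_{\mu_t}(\sigma)-\min F_{\mu_t}$. The
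lower bound at step $4\tau$ keeps $J_\tau\mu_t$ bounded, so both terms
of $G$ are Lipschitz. At a time $t$ where both are differentiable, glue
the vectors of \eqref{eq:evi} to $(Y_0,Y_1)$ along $Y_t$. The functions
$u\mapsto\tau\cE(X')+\frac12\|Y_u-X'\|^2$ and
$u\mapsto\tau\cE(X)+\frac12\|Y_u-X\|^2$ touch the two terms from above
at $u=t$. Hence
\[
 G'(t)=\inner{X-X'}{Y_1-Y_0}\le\sqrt{2G(t)}\;W_2(\mu_0,\mu_1).
\]
Since $G(0)=0$, this gives $\sqrt{2G(1)}\le W_2(\mu_0,\mu_1)$. Apply
\eqref{eq:evi} at $\mu_1$.
\end{proof}

\subsection{Necessity}
Assume (iv) with $\lambda=0$, and make no assumption on the domain. The
existence of one minimizer gives $\cE\ge-C(1+M_2)$. For small $h$, the
minimum value $e_h(\mu)$ of the proximal problem at step $h$ is then
continuous in $\mu$ \cite[Lemma~3.1.2]{AGS}.

Call $(X,\zeta)$ a \emph{proximal pair} with constant $h>0$ if
$\cE(X)<\infty$ and
\begin{equation}\label{eq:proximal}
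 \cE(X')\ge\cE(X)+\inner\zeta{X'-X}-\frac1{2h}\|X'-X\|^2
\end{equation}
for every $X'$ defined jointly with $(X,\zeta)$. If $\zeta=\xi(X)$, we
call the function $\xi$ a \emph{proximal subgradient} at the law of $X$.
Taking $X'$ conditionally independent of $\zeta$ given $X$ shows that
$\E[\zeta\mid X]$ is always a proximal subgradient with the same
constant.

For $\tau\le h$, completing the square in \eqref{eq:proximal} shows that
the law of $X$ is a minimizer at step $\tau$ for the law of
$X+\tau\zeta$. Consider two proximal pairs $(X,\zeta)$ and
$(X',\zeta')$ with $(X,X')$ optimal. For large $j$, condition (iv) gives
$\|X-X'\|\le\|X-X'+\tau_j(\zeta-\zeta')\|$. Squaring and letting
$j\to\infty$, we obtain
\begin{equation}\label{eq:monotone}
 \inner{\zeta-\zeta'}{X-X'}\ge0 .
\end{equation}

We cannot simply integrate \eqref{eq:monotone} along a geodesic. The
geodesic may leave the domain, and the optimal couplings between nearby
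minimizers need not follow it. Instead we penalize the failure of a
measure to lie between two given ones. Let $\sigma_0,\sigma_1$ have
finite energy and put $D=W_2(\sigma_0,\sigma_1)$. For $0<s<1$ and small
$\varepsilon>0$ define
\[
 R_s(\omega)=\frac{W_2^2(\sigma_0,\omega)}s
   +\frac{W_2^2(\omega,\sigma_1)}{1-s}-D^2,\qquad
 \psi(s)=\inf_\omega\Bigl\{\cE(\omega)
   +\frac{R_s(\omega)}{2\varepsilon}\Bigr\}.
\]
Any three random vectors satisfy
\begin{equation}\label{eq:three}
 \frac{\|X-X_0\|^2}s+\frac{\|X_1-X\|^2}{1-s}
 =\|X_1-X_0\|^2+\frac{\|X-X_s\|^2}{s(1-s)} .
\end{equation}
In particular $R_s\ge0$. With $h=\varepsilon s(1-s)$, the identity also
shows that $\psi(s)$ is the infimum of
$e_h(X_s)+(\|X_1-X_0\|^2-D^2)/(2\varepsilon)$ over the couplings of
$\sigma_0$ and $\sigma_1$. These couplings form a $W_2$-compact set, and
the proximal problem at step $h$ has minimizers. Hence the infimum
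$\psi(s)$ is attained.

Let $X$ have the law $\omega$ of a minimizer, and let
$X_j\sim\sigma_j$ be any vectors optimally coupled to $X$. Comparing $X$
with $X'$ in \eqref{eq:three} shows that $(X,\zeta)$ is a proximal pair
with constant $h$, where
\begin{equation}\label{eq:zeta}
 \zeta=\frac{X_s-X}h
 =\frac1\varepsilon\Bigl(\frac{X_0-X}s+\frac{X_1-X}{1-s}\Bigr).
\end{equation}

\begin{lemma}\label{lem:subgradient}
Suppose $\xi$ is a proximal subgradient at $\sigma_0$. Then the
minimizers satisfy $R_s(\omega)\le C\varepsilon$, with $C$ independent
of $s$ and of small $\varepsilon$. Moreover, some optimal pair
$(X_0,X_1)$ with laws $\sigma_0,\sigma_1$ satisfies
\[
 \cE(\sigma_1)\ge\cE(\sigma_0)+\inner{\xi(X_0)}{X_1-X_0}.
\]
\end{lemma}

\begin{proof}
Constants below are independent of $s$ and $\varepsilon$. Put
$\alpha=\|X-X_0\|/s$ and $\beta=\|X_1-X\|/(1-s)$. Testing with
$\sigma_0$ for $s\le1/2$ and with $\sigma_1$ for $s\ge1/2$ gives
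$\psi(s)\le C+D^2/(2\varepsilon)$. Since
$\cE(\omega)\ge-C(1+s^2\alpha^2)$, it follows for small $\varepsilon$
that
\[
 s\alpha^2+(1-s)\beta^2\le C,\qquad \cE(\omega)\ge-C .
\]
Thus $\psi$ is locally Lipschitz, and
$\psi'(s)=(\beta^2-\alpha^2)/(2\varepsilon)$ wherever it is
differentiable. Testing with $\sigma_1$ near $s=1$ and using lower
semicontinuity near $s=0$, we also obtain
\begin{equation}\label{eq:ends}
 \liminf_{s\downarrow0}\psi(s)\ge\cE(\sigma_0),\qquad
 \limsup_{s\uparrow1}\psi(s)\le\cE(\sigma_1).
\end{equation}

Apply \eqref{eq:monotone} to $(X,\zeta)$ and $(X_0,\xi(X_0))$. By
\eqref{eq:zeta} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:slope}
 \frac{\beta^2-\alpha^2}{2\varepsilon}
 \ge\frac{\alpha(\beta-\alpha)}\varepsilon
 \ge\frac1s\inner\zeta{X-X_0}
 \ge\frac1s\inner{\xi(X_0)}{X-X_0}\ge-\alpha\|\xi(X_0)\| .
\end{equation}
In particular $\alpha\le\beta+C\varepsilon$. As
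$\min(\alpha,\beta)\le C$, we get $\alpha\le C$ and then $\psi'\ge-C$
almost everywhere. By \eqref{eq:ends}, $\psi\le\cE(\sigma_1)+C$ on
$(0,1)$. Together with $\cE(\omega)\ge-C$, this proves
$R_s(\omega)\le C\varepsilon$.

Identity \eqref{eq:three} now gives
\begin{equation}\label{eq:near}
 \|X_1-X_0\|^2\le D^2+C\varepsilon,\qquad
 \|X-X_s\|^2\le C\varepsilon s(1-s).
\end{equation}
Let $m_\varepsilon$ be the minimum of $\inner{\xi(X_0)}{X_1-X_0}$ over
the couplings satisfying the first bound. This pairing is continuous on
the compact set of couplings, as one sees by approximating $\xi$ in
$L^2(\sigma_0)$ by bounded continuous functions. Hence $m_\varepsilon$
converges to its minimum over the optimal couplings. Since
$(X-X_0)/s=X_1-X_0+(X-X_s)/s$, inequalities \eqref{eq:slope} and
\eqref{eq:near} give $\psi'(s)\ge m_\varepsilon-C\sqrt{\varepsilon/s}$
almost everywhere. Integrate over $(0,1)$, use \eqref{eq:ends}, and let
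$\varepsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domain}\textup{(a)}]
Let $\sigma_0,\sigma_1$ have finite energy, and suppose first that
$\sigma_0$ has a proximal subgradient. Fix $s=1/2$ and a minimizer
$\omega=\omega_\varepsilon$. The couplings in
Lemma~\ref{lem:subgradient} cannot be prescribed, so we choose a
subgradient at $\omega$ that pairs well with all of them.

Let $\mathcal Z\subset L^2(\omega;\R^d)$ consist of the functions
$\E[\zeta\mid X]$, with $\zeta$ as in \eqref{eq:zeta}, for all choices
of optimal couplings of $\omega$ to $\sigma_0$ and $\sigma_1$. Mixing
couplings shows that $\mathcal Z$ is convex. Its elements are proximal
subgradients with the same constant $h$, and so are the elements of its
closure. Let $\xi$ be the element of least norm in that closure. Then
$\int\xi\cdot\xi'\dd\omega\ge0$ for every $\xi'\in\mathcal Z$.

Apply Lemma~\ref{lem:subgradient} from $\omega$, with the subgradient
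$\xi$, to each of $\sigma_0$ and $\sigma_1$. Glue the two resulting
couplings along $X$, and let $\xi'$ be the corresponding element of
$\mathcal Z$. The average of the two inequalities is
\[
 \tfrac12\bigl(\cE(\sigma_0)+\cE(\sigma_1)\bigr)
 \ge\cE(\omega)+h\int\xi\cdot\xi'\dd\omega\ge\cE(\omega).
\]
By \eqref{eq:near} and compactness of the couplings,
$\omega_\varepsilon$ converges in $W_2$ along a sequence
$\varepsilon\downarrow0$ to a midpoint of $\sigma_0$ and $\sigma_1$. The
energy of this midpoint is at most the average of the endpoint energies.

For general $\sigma_0$, the measure $J_{\tau_j}\sigma_0$ has a proximal
subgradient by minimality. It converges to $\sigma_0$ in $W_2$, and its
energy is at most $\cE(\sigma_0)$. As in Lemma~\ref{lem:closure}, the
midpoint inequality passes to the limit. Repeated bisection,
completeness and lower semicontinuity now give a geodesic along which
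$\cE$ lies below its chord. Every geodesic is induced by an optimal pair
\cite[Theorem~7.2.2]{AGS}, so $\cE$ is displacement convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Section~\ref{sec:base} gives (i)$\Rightarrow$(ii), and
Proposition~\ref{prop:contraction} gives (ii)$\Rightarrow$(iii).
Condition (iii) contains (iv), and Theorem~\ref{thm:domain}(a) gives
(iv)$\Rightarrow$(i).
\end{proof}

\section{The role of the domain}\label{sec:domain}
\subsection{A single-valued step that is not Lipschitz}
A symmetry constraint is preserved by geodesics, but not by the
separation of cells. We add the entropy to such a constraint to make the
minimizer unique, and test the step on two-point inputs as in
\cite{AdveMeszaros} and \cite[Example~7.1]{HanZhu}.

\begin{proof}[Proof of Theorem~\ref{thm:domain}\textup{(b)}]
Let $P$ be the reflection that changes the sign of the first coordinate.
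Set $\cE(\rho)=\Ent(\rho)=\int r\log r\dd x$ if $\rho=r\dd x$ and
$P_\#\rho=\rho$, and $\cE(\rho)=+\infty$ otherwise. The geodesic between
two invariant densities is unique, hence invariant. So $\cE$ is
displacement convex by McCann's theorem.

The entropy is narrowly lower semicontinuous under a second moment
bound, and $\Ent\ge-\delta M_2-C_\delta$ for every $\delta>0$.
Minimizers therefore exist for every input and step. They are unique
because the entropy is strictly convex under mixtures and the cost is
convex. Dilating all measures by $\kappa$ changes $\cE$ by a constant
and conjugates $J_\tau$ to $J_{\kappa^2\tau}$. Thus the Lipschitz
constant $\Lambda\in[0,\infty]$ of $J_\tau$ does not depend on $\tau$.

For $0<\varepsilon<1$ put $z_\pm=e_1+(1\pm\varepsilon)e_2$ and
$\mu_\pm=\frac12(\delta_{z_\pm}+\delta_{-z_\pm})$, so that
$W_2(\mu_+,\mu_-)\le2\varepsilon$. Since
$z_+\cdot Pz_+>0>z_-\cdot Pz_-$, the optimal plan between $\mu_\pm$ and
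$P_\#\mu_\pm$ is unique. The two midpoints are the invariant measures
\[
 \omega_+=\tfrac12\bigl(\delta_{(1+\varepsilon)e_2}
    +\delta_{-(1+\varepsilon)e_2}\bigr),\qquad
 \omega_-=\tfrac12(\delta_{e_1}+\delta_{-e_1}).
\]
Comparison with Gaussian convolutions of $\omega_\pm$, together with the
lower bound on the entropy, gives
\[
 \limsup_{\tau\downarrow0}W_2(J_\tau\mu_\pm,\mu_\pm)
 \le\tfrac12W_2(\mu_\pm,P_\#\mu_\pm).
\]
Any narrow limit of $J_\tau\mu_\pm$ satisfies the same bound. Being
invariant, it is at the same distance from $P_\#\mu_\pm$ as from
$\mu_\pm$. It is therefore the midpoint $\omega_\pm$. Lower
semicontinuity of the distance yields
$2\varepsilon\Lambda\ge W_2(\omega_+,\omega_-)\ge\sqrt2$. Since
$\varepsilon$ is arbitrary, $\Lambda=\infty$.
\end{proof}

\subsection{Perturbation by a maximal correlation}
The squared distance to the input contributes a maximal correlation with
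a negative sign. If we add a nearly equal one to the energy, their
difference becomes a linear functional of the transport map from a fixed
base. This gives a problem in a Hilbert space, to which we apply the
convex duality argument used for Chebyshev sets~\cite{Asplund}.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
The functional $\cT(\cdot,\nu)$ is continuous. Gluing a maximizing
coupling for $X_t$ to $(X_0,X_1)$ shows that it satisfies
\eqref{eq:convex} for every pair. Adding it preserves convexity along
generalized geodesics, so Proposition~\ref{prop:contraction} gives one
implication.

For the converse, take first $\nu=\delta_0$. Then $\cE+\delta M_2$ is
bounded below for every $\delta>0$, and $\cE$ is displacement convex by
Theorem~\ref{thm:domain}(a). By a theorem of Naldi and
Savar\'e~\cite[Theorem~4.2]{NaldiSavare}, a displacement convex energy
is lower semicontinuous along narrowly convergent sequences with bounded
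second moments.

Fix $\tau>0$ and an absolutely continuous base $\eta\in\Ptwo(\R^d)$.
Write $S_\rho$ for the optimal map from $\eta$ to $\rho$. These maps
form a closed convex cone in $H=L^2(\eta;\R^d)$, and $S_\rho$ depends
continuously on $\rho$ by \cite[Corollary~5.23]{Villani} and convergence
of the norms. Define a lower semicontinuous function $G$ on $H$ by
\[
 G(S_\rho)=\tau\cE(\rho)+\tfrac12M_2(\rho),
\]
with $G=+\infty$ outside the cone.

\emph{Step 1. A continuous choice of minimizers.}
For $v\in C_c(\R^d;\R^d)$ and $Y\sim\eta$, let $\nu_n$ be the law of
$nY/\tau$ and $\mu_n^v$ the law of $nY+v(Y)$. Let $\rho_n^v$ be the
proximal minimizer of $\cE+\cT(\cdot,\nu_n)$ at $\mu_n^v$. It minimizes
$G(S_\rho)-\Delta_n(\rho)$, where
\[
 \Delta_n(\rho)=\cT(\rho,\mu_n^v)-n\cT(\rho,\eta)
 =\max_{X\sim\rho}\bigl\{\inner X{v(Y)}
    -n\bigl(\cT(\rho,\eta)-\inner XY\bigr)\bigr\}.
\]
We have
$\inner{S_\rho}v_H\le\Delta_n(\rho)\le\|v\|_HM_2(\rho)^{1/2}$. Hence the
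second moments of $\rho_n^v$ are bounded, and a maximizing vector $X_n$
for $\Delta_n(\rho_n^v)$ satisfies
$\cT(\rho_n^v,\eta)-\inner{X_n}Y=O(1/n)$.

Along a subsequence, $(X_n,Y)$ converges in law to a pair $(X,Y)$. Call
$\rho^v$ the law of $X$. The products $X_n\cdot Y$ and $X_n\cdot v(Y)$
are uniformly integrable. Also $\cT(\rho_n^v,\eta)\to\cT(\rho^v,\eta)$.
This is clear for a compactly supported base, for which $\cT$ is
$W_1$-Lipschitz in the first argument, and follows in general by
approximating $\eta$ in $W_2$. Thus $X=S_{\rho^v}(Y)$ and
$\limsup_n\Delta_n(\rho_n^v)\le\inner{S_{\rho^v}}v_H$. By narrow lower
semicontinuity, $S_{\rho^v}$ minimizes $G-\inner\cdot v_H$.

Choose one subsequence for all $v$ in a countable dense subset of $H$.
The hypothesis gives
\[
 W_2(\rho^v,\rho^{v'})\le\liminf_nW_2(\mu_n^v,\mu_n^{v'})\le\|v-v'\|_H .
\]
So $v\mapsto S_{\rho^v}$ extends to a continuous map $s:H\to H$. By
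lower semicontinuity, $s(v)$ minimizes $G-\inner\cdot v_H$ for every
$v\in H$.

\emph{Step 2. Convexity in the transport map.}
The map $s$ is a continuous selection of the subdifferential of the
conjugate $G^*$. If $S\in\partial G^*(v)$, monotonicity gives
$\inner{s(v+\delta w)-S}w_H\ge0$ for all $w$ and $\delta>0$, so
$S=s(v)$. At any point $S$ where $G^{**}$ has a subgradient $v$, we thus
have $S=s(v)$ and
\[
 G^{**}(S)=\inner Sv_H-G^*(v)=G(S).
\]
Every point of the domain of $G^{**}$ is a limit of such points with no
larger value of $G^{**}$, namely of its proximal points in $H$. Since
$G$ is lower semicontinuous, $G=G^{**}$. Hence $G$ is convex.

Dividing by $\tau$ and letting $\tau\to\infty$ shows that
$S_\rho\mapsto\cE(\rho)$ is convex on the cone. All triples with an
absolutely continuous base and endpoints of finite energy are therefore
good. Lemma~\ref{lem:closure} extends this to every base.
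\end{proof}

\end{document}
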